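\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\C{\mathcal{C}}
\def\eps{\varepsilon}
\def\Sh{\mathrm{Sh}}
\def\Ex{\mathrm{Ex}}
\def\ExVC{\mathrm{ExVC}}
\def\USO{\mathrm{USO}}
\def\AUSO{\mathrm{AUSO}}

\title{Counting extremal families and acyclic unique sink orientations\\ of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our first topic is the number $\Ex(n)$ of shattering-extremal (lopsided, ample) families in the hypercube $Q_n$. Balogh, M\'esz\'aros and Wagner estimated the number of those with VC dimension $n^{o(1)}$. We remove the restriction on the dimension and prove that
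$$\log_2 \Ex(n)=(1+o(1))\binom{n}{\lfloor n/2\rfloor}.$$
Thus Kleitman's theorem on Dedekind's problem extends from down-sets to all extremal families, with the same constant.

Our second topic is the number $\AUSO(n)$ of acyclic unique sink orientations of $Q_n$. These are the orientations induced by maximal chains of extremal families, and they are a standard abstraction of linear programming. In 2006 Matou\v{s}ek showed that there are $n^{\Theta(2^n)}$ unique sink orientations in total, and that $2^{2^{n-1}}\leq \AUSO(n)\leq (n+1)^{2^n}$. We determine the order of growth by showing that
$$\AUSO(n)=(\gamma+o(1))^{2^n}$$
for an absolute constant $2.21<\gamma<5.83$.
\end{abstract}

\section{Introduction}

We begin with some notation. Let $[n]=\{1,\dots,n\}$ and let $\P(n)$ be the family of all its subsets. The subsets with at most $k$ elements form the family $\binom{[n]}{\leq k}$, of size $\binom{n}{\leq k}$. Logarithms are to base $2$, and
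$$N:=\binom{n}{\lfloor n/2\rfloor}=\Theta\left(\frac{2^n}{\sqrt n}\right).$$

\vspace{0.3cm}

We take $\P(n)$ as the vertex set of the hypercube $Q_n$. A vertex $v$ is joined to $v^i:=v\triangle\{i\}$ by an edge of \emph{direction} $i$. For $S\subseteq[n]$ the set $Q(v,S):=\{u: u\triangle v\subseteq S\}$ is a \emph{face} of $Q_n$. For $\F\subseteq\P(n)$ we denote by $\partial\F$ the set of edges with exactly one end in $\F$. This paper concerns two counting problems about $Q_n$.

\subsection{The number of extremal families}

A set $S\subseteq[n]$ is \emph{shattered} by $\F\subseteq\P(n)$ if $\{v\cap S:v\in\F\}$ contains every subset of $S$. We write $\Sh(\F)$ for the family of shattered sets; the largest size of its members is the \emph{VC dimension} of $\F$. Pajor~\cite{pajor} proved that $|\F|\leq|\Sh(\F)|$, and $\F$ is called \emph{extremal} when equality holds. These families have been discovered several times, in particular by Lawrence~\cite{lawrence} under the name lopsided sets, and by Bollob\'as, Leader and Radcliffe~\cite{blr,br}. They include down-sets, convex geometries, median graphs and the families attaining the Sauer--Shelah bound; see~\cite{bcdk,ccmw}. Let $\Ex(n)$ be the number of extremal families in $\P(n)$, and $\ExVC(n,k)$ the number of those whose VC dimension is at most $k$.

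Frankl~\cite{frankl} asked how many families attain the Sauer--Shelah bound, and Alon, Moran and Yehudayoff~\cite{amy} found the order of the logarithm of this number for fixed $k$; see also~\cite{cl}. Balogh, M\'esz\'aros and Wagner~\cite{bmw} sharpened this and extended it to extremal families:
\begin{equation}\label{bmwbound}
\log\ExVC(n,k)=(1+o(1))\binom nk\log n\qquad\text{for }1\leq k=n^{o(1)}.
\end{equation}
This range contains a vanishing proportion of the extremal families. Indeed, there are $2^N$ down-sets which differ only in the middle layer, so $\Ex(n)\geq 2^N$.

Counting down-sets is Dedekind's problem, and Kleitman~\cite{kleitman} proved that there are $2^{(1+o(1))N}$ of them. In the range of~\eqref{bmwbound}, passing from down-sets to extremal families multiplies the logarithm of the count by about $\log n$. We show that in the unrestricted problem not even a constant factor is gained.

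\begin{theorem}\label{dedekind}
We have $\displaystyle\log\Ex(n)=\left(1+O\left(n^{-1/12}\log n\right)\right)\binom{n}{\lfloor n/2\rfloor}$.
\end{theorem}

The proof also covers VC dimensions near $n/2$, and identifies the sets shattered by a typical extremal family.

\begin{theorem}\label{typical}
\begin{enumerate}[(i)]
\item If $0\leq n/2-k=O(\sqrt n)$, then $\log\ExVC(n,k)=(1+o(1))\binom nk$.
\item All but $o(\Ex(n))$ extremal families $\F\subseteq\P(n)$ satisfy $\big|\Sh(\F)\triangle\binom{[n]}{\leq n/2}\big|\leq n^{-1/30}2^n$. In particular, almost all of them have size $(1/2+o(1))2^n$.
\end{enumerate}
\end{theorem}

We do not obtain an asymptotic formula for $\Ex(n)$ itself, as Korshunov~\cite{korshunov} did for down-sets.

The upper bound in~\eqref{bmwbound} comes from counting connected subsets of $Q_n$. Extremal families have the stronger property of being \emph{isometric}: any two members $u,v$ are joined inside the family by a path of length $|u\triangle v|$. Even this property is far too weak to give Theorem~\ref{dedekind} on its own.

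\begin{prop}\label{isometric}
The number of isometric families in $\P(n)$ is $2^{\Theta(2^n)}$.
\end{prop}

\subsection{Acyclic unique sink orientations of $Q_n$}

We now turn to chains of extremal families. An orientation of the edges of $Q_n$ is a \emph{unique sink orientation} if every face has exactly one sink. This notion, due to Stickney and Watson~\cite{sw} and Szab\'o and Welzl~\cite{szw}, models linear programming and linear complementarity problems. The acyclic unique sink orientations are those induced by the abstract objective functions, or completely unimodal numberings, used in the study of the simplex method~\cite{kalai,hoke}.

They can also be described in the language of the previous subsection. Order the vertices of $Q_n$ and direct each edge towards its earlier end. The result is a unique sink orientation if and only if all initial segments of the order are extremal; see Chalopin, Chepoi, Moran and Warmuth~\cite{ccmw}.

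Let $\USO(n)$ be the number of unique sink orientations of $Q_n$, and $\AUSO(n)$ the number of acyclic ones. Matou\v{s}ek~\cite{matousek} proved the following.

\begin{theorem}[Matou\v{s}ek]\label{matousekthm}
We have $\USO(n)=n^{\Theta(2^n)}$ and
$$2^{2^{n-1}}\leq\AUSO(n)\leq(n+1)^{2^n}.$$
\end{theorem}

His upper bound holds for all acyclic orientations of $Q_n$, and leaves open whether $\log\AUSO(n)$ has order $2^n$, order $2^n\log n$, or something in between. Foniok, G\"artner, Klaus and Sprecher~\cite{fgks} later estimated the sizes of several related classes, but as far as we know this gap has remained. We show that the lower bound gives the right order.

\begin{theorem}\label{auso}
There is a constant $\gamma$ with $24^{1/4}\leq\gamma\leq3+2\sqrt2$ such that
$$\AUSO(n)=(\gamma+o(1))^{2^n}.$$
\end{theorem}

So an acyclic unique sink orientation can be described with fewer than three bits per vertex, whereas a general one needs $\Omega(\log n)$. We have not determined the value of $\gamma$.

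\vspace{0.3cm}

Section~\ref{familyproof} contains the proofs of Theorems~\ref{dedekind} and~\ref{typical} and of Proposition~\ref{isometric}; there $n$ is assumed to be large. Section~\ref{ausoproof}, which can be read independently, contains the proof of Theorem~\ref{auso}.

\section{The proofs of Theorems~\ref{dedekind} and~\ref{typical}}\label{familyproof}

Besides Pajor's inequality we use two standard facts, for which see~\cite{bcdk,br,lawrence}: every extremal family is isometric, and the complement in $\P(n)$ of an extremal family is extremal.

Both theorems follow from a count of extremal families in terms of their edge boundary.

\begin{prop}\label{byboundary}
Uniformly in $b\geq0$, the logarithm of the number of extremal families $\F\subseteq\P(n)$ with $|\partial\F|\leq b$ is at most $2b/n+O(Nn^{-1/12}\log n)$.
\end{prop}

We first record that this boundary is small, a well known consequence of shifting.

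\begin{lemma}\label{boundary}
Every extremal family $\F$ satisfies
$$|\partial\F|\leq\sum_{S\in\Sh(\F)}(n-2|S|)\leq\lceil n/2\rceil N.$$
If its VC dimension is at most $k\leq n/2$, then $|\partial\F|\leq(n-k)\binom nk$.
\end{lemma}

\begin{proof}
Let $\F^{(i)}=\{v\setminus\{i\}:v\in\F\}$. Exactly $2|\F^{(i)}|-|\F|$ edges of $\partial\F$ have direction $i$. By Pajor's inequality $|\F^{(i)}|\leq|\{S\in\Sh(\F):i\notin S\}|$. Summing over $i$ and using $|\F|=|\Sh(\F)|$ gives the first inequality. The others follow from the identity $\sum_{j\leq k}(n-2j)\binom nj=(n-k)\binom nk$.
\end{proof}

Put $\eps:=n^{-1/6}$ and $\delta:=n^{-1/12}$. Let $d_\F(v)$ be the number of neighbours of $v$ in $\F$, and call $v$ \emph{balanced} for $\F$ if $|d_\F(v)-n/2|\leq3\eps n$. The next lemma says that almost all the information in an extremal family lies at its balanced vertices. It is proved later in this section by a sampling argument in the style of Sapozhenko's graph containers~\cite{sapozhenko}.

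\begin{lemma}\label{containers}
There is a collection $\C$ of pairs $(A,B)$ of subsets of $\P(n)$, with $\log|\C|=O(Nn^{-1/10}\log n)$, which has the following property. For every extremal family $\F$ there is $(A,B)\in\C$ such that $\F\setminus B=A$ and every vertex of $B$ is balanced for $\F$.
\end{lemma}

Spending one bit on each vertex of $B$ would lose a factor of two, since $B$ can have size about $2N$. This happens when many edges of $\partial\F$ have both ends in $B$. We will show that such edges reveal many pairs of vertices which lie on the same side of $\F$.

\begin{proof}[Proof of Proposition~\ref{byboundary}]
By Lemma~\ref{boundary} we may assume $b\leq\lceil n/2\rceil N$. Fix $(A,B)\in\C$, and let $\F$ be an extremal family with $|\partial\F|\leq b$ which is associated with $(A,B)$ as in Lemma~\ref{containers}. Each vertex of $B$ lies on at least $(1/2-3\eps)n$ edges of $\partial\F$, so $|B|\leq3N$.

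Call an edge of $\partial\F$ \emph{inner} if both its ends are in $B$. The \emph{translates} of an edge $uv$ of direction $i$ are the edges $u^jv^j$ with $j\neq i$. We claim that
\begin{equation}\label{translates}
\text{at most }7\eps n\text{ translates of an inner edge belong to }\partial\F.
\end{equation}
Indeed, let $uv$ be inner, with $u\in\F$ and $v\notin\F$. If $v^j\in\F$, then the two common neighbours of $u$ and $v^j$ are $v$ and $u^j$, so $u^j\in\F$ because $\F$ is isometric. Hence the number of translates in $\partial\F$ is $d_\F(u)-(d_\F(v)-1)\leq6\eps n+1$.

We construct a spanning subgraph $\Gamma$ of $Q_n$, starting with no edges. Suppose that there is an inner edge $e$ whose translates outside $\partial\F$ cover at least $\delta n$ vertices of $B$ that are still isolated in $\Gamma$. Then we \emph{select} $e$ and add to $\Gamma$ all its translates outside $\partial\F$. We repeat this for as long as possible.

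At most $m:=3N/(\delta n)$ edges are selected, and they are among the at most $3Nn$ edges spanned by $B$. The graph $\Gamma$ is determined by the selected edges and their translates in $\partial\F$. By~\eqref{translates}, the logarithm of the number of possibilities for $\Gamma$, given $B$, is at most
\begin{equation}\label{gammacount}
\log\binom{3Nn}{\leq m}+m\log\binom{n}{\leq7\eps n}=O\left(\frac{\eps}{\delta}N\log n\right)=O(Nn^{-1/12}\log n).
\end{equation}

Now fix $\Gamma$ as well. Let $B_1$ be the set of vertices of $B$ isolated in $\Gamma$, and let $B_2=B\setminus B_1$. Every component of $\Gamma$ is contained in $\F$ or disjoint from it. For a component with a vertex outside $B$, the set $A$ tells us which. The number of the remaining components is at most
$$w:=|B_1|+|B_2|/2,$$
so there are at most $2^w$ possibilities for $\F$.

It remains to bound $w$. Let $v$ be an end of an inner edge $e$. Every neighbour of $v$, apart from the other end of $e$, lies on a translate of $e$. By~\eqref{translates} and the stopping rule, $v$ has at most $1+7\eps n+\delta n\leq2\delta n$ neighbours in $B_1$. Consequently at most $2\delta n|B|$ inner edges meet $B_1$.

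Give weight $1$ to the vertices of $B_1$, weight $1/2$ to those of $B_2$, and weight $0$ to all others. The two ends of an edge of $\partial\F$ have total weight at most $1$, unless it is an inner edge meeting $B_1$, in which case the total is at most $2$. Summing over $\partial\F$ gives
$$(1/2-3\eps)n\cdot w\leq|\partial\F|+2\delta n|B|\leq b+6\delta nN.$$
Hence $w\leq2b/n+O(\delta N)$. Adding $\log|\C|$ and~\eqref{gammacount} gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dedekind}]
We have seen that $\Ex(n)\geq2^N$. For the upper bound, use Lemma~\ref{boundary} and apply Proposition~\ref{byboundary} with $b=\lceil n/2\rceil N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typical}]
In (i) we have $\binom nk=\Theta(N)$. The down-sets between $\binom{[n]}{\leq k-1}$ and $\binom{[n]}{\leq k}$ give the lower bound. Proposition~\ref{byboundary} with $b=(n-k)\binom nk$ gives the upper bound.

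For (ii), let $\eta=n^{-1/30}$ and suppose that $\mathcal D:=\Sh(\F)\triangle\binom{[n]}{\leq n/2}$ has more than $\eta2^n$ members. Since $N\leq2^n/\sqrt n$, at most $(\eta\sqrt n/4+1)N\leq\eta2^{n-1}$ sets $S$ satisfy $|n-2|S||<\eta\sqrt n/4$. So Lemma~\ref{boundary} yields
$$|\partial\F|\leq\lceil n/2\rceil N-\sum_{S\in\mathcal D}\big|n-2|S|\big|\leq\lceil n/2\rceil N-\eta^2nN/8.$$
By Proposition~\ref{byboundary} the number of such extremal families is at most $2^{(1-\eta^2/4+o(\eta^2))N}=o(2^N)$.
\end{proof}

We now supply the missing lemma.

\begin{proof}[Proof of Lemma~\ref{containers}]
We first show that every isometric family $\F$ satisfies
\begin{equation}\label{lowdegree}
|\{v\in\F:d_\F(v)\leq j\}|\leq\binom{n}{\leq j}.
\end{equation}
Identify sets with their characteristic vectors, and for $v\in\F$ define
$$P_v(x)=\prod_{i:\,v^i\in\F}(1-x_i-v_i).$$
Then $P_v(v)\neq0$. For any other $u\in\F$, the first edge of a shortest path from $v$ to $u$ in $\F$ provides a factor vanishing at $u$. Thus the $P_v$ are linearly independent. As $P_v$ is multilinear of degree $d_\F(v)$, we obtain~\eqref{lowdegree}.

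Let $\F$ be extremal and put $p=n^{-3/5}$. Form $R\subseteq\F$ by keeping each member independently with probability $p$. Let $X$ be the set of vertices $v$ satisfying at least one of the following:
\begin{enumerate}[(a)]
\item $|d_R(v)/p-d_\F(v)|>\eps n$;
\item $v\in\F$ and $d_\F(v)<(1/2-\eps)n$;
\item $v\notin\F$ and $d_\F(v)>(1/2+\eps)n$.
\end{enumerate}
By Chernoff's inequality, (a) has probability at most $2e^{-\eps^2pn/3}=2e^{-n^{1/15}/3}$. By~\eqref{lowdegree}, applied to $\F$ and to its complement, at most $2\binom{n}{\leq(1/2-\eps)n}\leq2^{n+1}e^{-2n^{2/3}}$ vertices satisfy (b) or (c). By Markov's inequality we can therefore fix $R$ so that both $R$ and $X$ have size at most $2p2^n$. Set
$$B=\{v\notin X:|d_R(v)/p-n/2|\leq2\eps n\}\qquad\text{and}\qquad A=\F\setminus B.$$
The vertices of $B$ are balanced, as they do not satisfy (a). A vertex $v\notin B\cup X$ satisfies none of (a), (b), (c), and so belongs to $\F$ if and only if $d_R(v)/p>n/2$. Hence $(A,B)$ is determined by the triple $(R,X,X\cap\F)$. The logarithm of the number of such triples is $O(p2^n\log n)=O(Nn^{-1/10}\log n)$.
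\end{proof}

The construction for Proposition~\ref{isometric} removes parts of balls around random centres. Balls were removed in a related way in~\cite{bmw} to bound the integrity of $Q_n$.

\begin{proof}[Proof of Proposition~\ref{isometric}]
Only the lower bound needs proof. Let $r=\lfloor n/4\rfloor$ and $V=\binom{n}{\leq r+2}=\Theta\left(\binom nr\right)$. Put each vertex into $Z$ independently with probability $1/V$, and for $z\in Z$ let
$$U_z=\{v:|v\triangle z|\leq r\text{ and }|v\triangle z'|\geq|v\triangle z|+3\text{ for all }z'\in Z\setminus\{z\}\}.$$
By the triangle inequality, different sets $U_z$ are at distance at least $3$. Let $T$ be the set of all $v$ such that $v\in U_z$ and $|v\triangle z|=r$ for some $z$. Each vertex is in $T$ with probability $\binom nrV^{-1}(1-1/V)^{V-1}=\Omega(1)$, so we can fix $Z$ with $|T|=\Omega(2^n)$.

For $T'\subseteq T$ put $U_z'=U_z\setminus T'$, and let $\F$ be the complement of $\bigcup_zU_z'$. These $2^{|T|}$ families are distinct, and each $U'_z$ is closed under steps towards $z$. If $\F$ is not isometric, there are distinct $u,v\in\F$ such that $u^i\notin\F$ for all $i\in u\triangle v$. These vertices $u^i$ are within distance $2$ of each other, so they lie in a single $U'_z$. As $u\notin U'_z$, each of them is closer to $z$ than $u$ is. But then $v$ is reached from any one of them by steps towards $z$, so $v\in U'_z$, a contradiction.
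\end{proof}

\section{The proof of Theorem~\ref{auso}}\label{ausoproof}

We will grow a chain of families one vertex at a time, and describe each new vertex relative to one that can be read off from the earlier part of the chain. The main point is that every bit of this description can be charged to a different subset of $[n]$.

Given an orientation of $Q_n$, let $s(v)$ be the set of directions of the edges leaving $v$. Call a family \emph{closed} if no edge is directed from it to its complement. The following facts are standard (see~\cite{szw,ccmw}), and we include their short proof at the end of the section.

\begin{lemma}\label{basic}
Every acyclic unique sink orientation of $Q_n$ has the following properties.
\begin{enumerate}[(i)]
\item For each $S\subseteq[n]$ there is exactly one vertex $v_S$ with $s(v_S)=S$.
\item Every vertex of $Q(v_S,S)$ can be reached from $v_S$ by a directed path.
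\item If a closed family shatters $S$, then it contains $v_S$.
\end{enumerate}
\end{lemma}

Call a vertex $v$ an \emph{$S$-candidate} for a family $\F$ if $Q(v,S)\setminus\{v\}\subseteq\F$. This notion does not involve the orientation, and a candidate remains one when $\F$ grows.

\begin{lemma}\label{candidates}
Suppose that $\F$ does not shatter $S$, that $u$ and $v$ are $S$-candidates for $\F$, and that $j\in u\triangle v$. Then $j\notin S$, and $\F$ shatters $(S\setminus\{i\})\cup\{j\}$ for every $i\in S$.
\end{lemma}

\begin{proof}
The members of $Q(u,S)\setminus\{u\}$ have every trace on $S$ except $u\cap S$, and similarly for $v$. As $S$ is not shattered, $u\cap S=v\cap S$, so $j\notin S$. For $i\in S$, the faces $Q(u^i,S\setminus\{i\})$ and $Q(v^i,S\setminus\{i\})$ are contained in $\F$, and each shatters $S\setminus\{i\}$. All members of one of them contain $j$, and no member of the other does.
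\end{proof}

\begin{proof}[Proof of Theorem~\ref{auso}]
Fix a linear order on $\P(n)$, to be used for breaking ties, and consider an acyclic unique sink orientation.

\medskip\noindent\emph{The chain.} We define closed families $\emptyset=\F_0\subset\F_1\subset\dots\subset\F_{2^n}=\P(n)$. Say that $S$ is \emph{ready} at time $t$ if $v_S\notin\F_t$ and $v_S$ is an $S$-candidate for $\F_t$. For $t<2^n$ some set is ready. Indeed, by acyclicity there is $v\notin\F_t$ whose out-neighbours all lie in $\F_t$, and since $\F_t$ is closed, $s(v)$ is ready by Lemma~\ref{basic}(ii). We \emph{choose} the first ready set $S$, and put
$$t(S):=t,\qquad\F_{t+1}:=\F_t\cup\{v_S\}.$$
The new family is closed, because the out-neighbours of $v_S$ lie in $Q(v_S,S)\setminus\{v_S\}$. Every set is chosen exactly once.

Let $J_t(S)$ be the set of those $j\in[n]$ on which two $S$-candidates for $\F_t$ differ. It increases with $t$. Writing $J(S):=J_{t(S)}(S)$, we claim that
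\begin{equation}\label{charge}
\sum_{S\subseteq[n]}|J(S)|\leq2^n.
\end{equation}
Let $j\in J(S)$. By Lemma~\ref{basic}(iii) the family $\F_{t(S)}$ does not shatter $S$. By Lemma~\ref{candidates} we have $j\notin S$, and $\F_{t(S)}$ shatters every subset $S'\neq S$ of $T:=S\cup\{j\}$ with $|S'|=|S|$. Using Lemma~\ref{basic}(iii) again, $t(S')<t(S)$ for all these $S'$. In other words, $S$ is the last to be chosen among the subsets of $T$ of size $|T|-1$. So $T$ determines the pair $(S,j)$, which proves~\eqref{charge}.

\medskip\noindent\emph{Encoding.} For each $S$, take the earliest time at which there is an $S$-candidate, and let $r_S$ be the first $S$-candidate at that time. List the elements of $J(S)$ as $j_1,j_2,\dots$ in the order in which they enter the sets $J_t(S)$, putting elements that enter together in increasing order. Thus $J_t(S)$ is an initial segment of this list for every $t\leq t(S)$.

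Both $r_S$ and $v_S$ are $S$-candidates for $\F_{t(S)}$, so $r_S\triangle v_S\subseteq J(S)$. Form the binary word whose $\ell$th letter is $1$ exactly when $j_\ell\in r_S\triangle v_S$, and delete all its trailing zeros. Call the resulting, possibly empty, word $w_S$.

\medskip\noindent\emph{Decoding.} We show that the words $(w_S)_{S\subseteq[n]}$ determine the orientation. Suppose that we have recovered $\F_0,\dots,\F_t$ and the sets chosen before time $t$. Call a set $S$ that has not yet been chosen \emph{resolved} if $\F_t$ has an $S$-candidate and $|J_t(S)|\geq|w_S|$. We can tell which sets are resolved. For each of them we know $r_S$ and $j_1,\dots,j_{|w_S|}$, hence we know $v_S$ and can check whether $S$ is ready.

On the other hand, every ready set is resolved. For if $S$ is ready, then $r_S$ and $v_S$ are $S$-candidates for $\F_t$, so $r_S\triangle v_S\subseteq J_t(S)$, and therefore $|w_S|\leq|J_t(S)|$. It follows that we can find all the ready sets, and with them the set $S$ chosen at time $t$, the vertex $v_S$ and the family $\F_{t+1}$. By induction we recover the map $S\mapsto v_S$, which determines the orientation.

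\medskip\noindent\emph{Counting.} Each $w_S$ is empty or ends with a $1$. The generating function of such words, by length, is
$$1+\sum_{\ell\geq1}2^{\ell-1}x^\ell=\frac{1-x}{1-2x}.$$
By~\eqref{charge} our $2^n$ words have total length at most $2^n$. So for every $0<x<1/2$,
$$\AUSO(n)\leq\left(\frac{1-x}{x(1-2x)}\right)^{2^n},$$
and the choice $x=1-1/\sqrt2$ gives
\begin{equation}\label{upper}
\AUSO(n)\leq\big(3+2\sqrt2\big)^{2^n}.
\end{equation}

Finally we use the usual product construction. Put arbitrary acyclic unique sink orientations on two opposite $n$-dimensional faces of $Q_{n+1}$, and direct all edges between them the same way. This gives an acyclic unique sink orientation, so $\AUSO(n+1)\geq2\AUSO(n)^2$. Hence the sequence $(2\AUSO(n))^{1/2^n}$ is nondecreasing, and by~\eqref{upper} it converges to some $\gamma\leq3+2\sqrt2$. Of the $16$ orientations of $Q_2$, two are cyclic and two have two sinks, so $\AUSO(2)=12$ and $\gamma\geq24^{1/4}$.
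\end{proof}

We finish by verifying the three standard facts.

\begin{proof}[Proof of Lemma~\ref{basic}]
We have $s(v)\subseteq S$ if and only if $v$ is the sink of $Q(v,[n]\setminus S)$. There are $2^{|S|}$ faces of this form, so exactly $2^{|S|}$ vertices satisfy $s(v)\subseteq S$. Part (i) follows by induction on $|S|$.

Applying (i) inside the face $Q(v_S,S)$ shows that $v_S$ is its only source. Walking backwards along the edges of this face from any of its vertices, we must end at a source, by acyclicity. This gives (ii).

For (iii), a family $\F$ that shatters $S$ has a member $u$ in the face $Q(v_S,[n]\setminus S)$. Walking forwards from $u$ within this face, we end at its unique sink $v_S$. If $\F$ is closed, the walk stays in $\F$.
\end{proof}

\end{document}
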